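\documentclass{amsart}

\usepackage{enumerate}
\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{notn}[thm]{Notation}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ord}{ord}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title{Transcendence of real numbers generated by two automata}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $k$ and $\ell$ be integers with a common factor. We prove that a real number whose digits are computed jointly by a $k$-automaton and an $\ell$-automaton is either rational or transcendental, and we prove the same for termwise products of $k$-regular and $\ell$-regular sequences. These results follow from a theorem that involves no functional equation: if the digits of an algebraic irrational number are split into $Q$ subsequences according to their position modulo $Q$, then these subsequences span a space of dimension $\gg\sqrt{Q/\log Q}$.
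\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A basic expectation about algebraic irrational numbers is that no simple machine can produce their digits. The simplest machines are finite automata. A sequence $\{u(n)\}_{n\ge0}$ is \emph{$k$-automatic} if a finite automaton computes $u(n)$ from the base $k$ expansion of $n$. More generally, following Allouche and Shallit \cite{AS92}, an integer sequence is \emph{$k$-regular} if its subsequences $\{u(k^en+j)\}_{n\ge0}$, with $e\ge0$ and $0\le j<k^e$, span a finite-dimensional space.

Cobham \cite{Co68} asserted in 1968 that a real number with an automatic expansion is rational or transcendental. Adamczewski and Bugeaud \cite{AB07} proved this by means of the Subspace Theorem, and Bell, Bugeaud and Coons \cite{BBC15} extended it to the numbers $\sum u(n)b^{-n}$ with $u$ regular. Philippon \cite{Ph15} and Adamczewski and Faverjon \cite{AF17} then treated all values of Mahler functions at algebraic points. It is now known that Mahler functions attached to multiplicatively independent bases give linearly disjoint algebras of values \cite{AF26}. In particular, the dichotomy holds for a \emph{sum} $u(n)+v(n)$ of sequences that are regular in different bases.

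These theorems say nothing about the \emph{product} $u(n)v(n)$, which appears as soon as two automata are run side by side. The Subspace Theorem is applied through long repetitions near the beginning of the expansion (see \cite{AB07,BE08,ACL20,Ng26}), and Mahler's method is applied through a functional equation. The product has no evident reason to possess either. Castronuovo, Dennunzio and Margara \cite{CDM26} meet such sequences as columns of cellular automata. They treat some special cases and record the general problem as open.

In this paper, we settle the problem for every pair of bases with a common factor.

\begin{thm}\label{auto}
Let $k,\ell,b\ge2$ be integers with $\gcd(k,\ell)>1$. Let $u$ be $k$-automatic and let $v$ be $\ell$-automatic. A real number whose $n$-th digit in base $b$ is a function of $(u(n),v(n))$ is either rational or transcendental.
\end{thm}

For example, let $s_k(n)$ be the sum of the digits of $n$ in base $k$. The parity of $s_2(n)+s_{10}(n)$ is not eventually periodic, since otherwise the Thue--Morse sequence would be $10$-automatic, against Cobham's theorem \cite{Co69}. Hence the number with these digits is transcendental in every base. Theorem \ref{auto} is a special case of the following result, which for $k=\ell$ is the transcendence theorem of \cite{BBC15}.

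\begin{thm}\label{reg}
Let $k,\ell,b\ge2$ be integers with $\gcd(k,\ell)>1$. Let $f(n)$ be a finite sum of products $u(n)v(n)$ with $u$ $k$-regular and $v$ $\ell$-regular. Then $\sum_{n\ge0}f(n)b^{-n}$ is either rational or transcendental.
\end{thm}

We use only one feature of these sequences. For $Q\ge1$, let $r_f(Q)$ be the dimension of the $\Q$-vector space spanned by the $Q$ sequences $\{f(Qn+j)\}_{n\ge0}$, $0\le j<Q$. If $f$ is $k$-regular, then $r_f(Q)$ is bounded on the powers of $k$. We can allow growth almost as fast as $\sqrt Q$, along any sequence of moduli.

\begin{thm}\label{rank}
Let $b\ge2$ and $\kappa\ge1$ be integers, and let $f$ be an integer sequence with $|f(n)|\le\kappa(n+1)^\kappa$. If $\sum_{n\ge0}f(n)b^{-n}$ is algebraic of degree $d\ge2$, then
$$r_f(Q)\ge\frac{c}{d}\sqrt{\frac{Q}{\log Q}}$$
for all sufficiently large $Q$, where $c>0$ depends only on $\kappa$.
\end{thm}

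Theorem \ref{rank} also applies to automata in rational bases; see Corollary \ref{ratbase}. We deduce it from a statement about finitely many digits in one large base. It says that these digits cannot lie in a small generalised arithmetic progression.

\begin{thm}\label{main}
Let $\xi$ be a real algebraic number of degree $d\ge2$, let $C=10^8d$, and let $B$ be an integer that is sufficiently large in terms of $\xi$. Let $\rho,N,H$ be positive integers with
$$(\log B)^{C\rho}\le N\le H\le B^{1/(C\rho)},$$
and let $t_1,\ldots,t_\rho$ be integers with $|t_i|\le HB$. If $\xi=\sum_{n\ge0}a_nB^{-n}$ with integers $|a_n|\le B^3$, then some $a_n$ with $n<N$ lies outside the set
$$\{t_1y_1+\cdots+t_\rho y_\rho : y_i\in\Z,\ |y_i|\le H\}.$$
\end{thm}

In particular, the ordinary base $B$ expansion of $\xi$ contains $\gg_d(\log B/\log\log B)^{1/2}$ different digits for every large $B$.

Our method does not reach coprime bases, which include the bases that occur in \cite{CDM26}. For those, the count in Section \ref{apps} gives only $r_f(Q)\ll\sqrt Q$, which is just outside the range of Theorem \ref{rank}. Unlike \cite{BBC15}, we also do not place our numbers in Mahler's classification.

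The proof of Theorem \ref{main} does not use the Subspace Theorem. If the theorem fails, then $\xi$ is the value at $z=1/B$ of a linear combination of a few power series with small integer coefficients. The minimal polynomial of $\xi$ then makes many polynomials in these series divisible by $1-Bz$. We compare this divisibility with the size of the coefficients. Small integer coefficients play a similar part in the proof of the Mahler--Manin conjecture \cite{BDGP96}, and the quotients by $1-Bz$ are the carry sequences of \cite{BBCP04}. The main difficulty is that our series are arbitrary. They may satisfy algebraic relations, exactly or to a very high order, and no zero estimate is available.

The paper is arranged as follows. In Section \ref{forms}, we prove a height inequality for multilinear forms over $\Z[z]$. In Section \ref{coords}, we choose the linear combinations of our series to which it applies. In Section \ref{upper}, we show that the polynomials in these combinations span a space that hardly grows with the degree. This forces an approximate algebraic equation, which we construct in Section \ref{alg}. In Section \ref{fatou}, we turn that equation into a rational approximation to $\xi$ that contradicts Liouville's inequality. Theorems \ref{auto}, \ref{reg} and \ref{rank} are deduced in Section \ref{apps}.

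\section{Multilinear forms over polynomial rings}\label{forms}

In this section, we show that a multilinear form with small coefficients cannot vanish too strongly in one direction at $z=1/B$. The argument adapts the method of Ramanan and Ramanathan \cite{RR84}, in the form used for slopes of tensor products by Chen \cite{Ch09} and by Chen and Moriwaki \cite[Chapter 5]{CM20}. We give the details.

We use two classical facts in characteristic zero. First, let a connected reductive group act linearly on a vector space. For any vector, either some homogeneous invariant of positive degree does not vanish at it, or a one-parameter subgroup defined over the ground field drives it to $0$ (see Kempf \cite{Ke78}). Second, the $\mathrm{SL}(W)$-invariant tensors in a tensor power of $W$ are spanned by the tensor powers of a nonzero alternating tensor in $W^{\otimes\dim W}$, with their factors permuted (see Weyl \cite{We46}).

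A basis is \emph{adapted} to a flag if each member of the flag is spanned by an initial part of the basis.

\begin{lem}\label{git}
Let $E$ be a vector space of dimension $r$ over a field of characteristic zero, and let $\Phi$ be a nonzero $n$-linear form on $E$, with $n\ge1$. Then there exist a flag $0=E_0\subsetneq\cdots\subsetneq E_l=E$, rational numbers $0\le w_1<\cdots<w_l$ with $\sum_iw_i\dim(E_i/E_{i-1})=n$, an integer $s\ge1$, and a nowhere vanishing function $\Theta$ on adapted bases, with the following properties.
\begin{enumerate}[(i)]
\item The function $\Theta$ is a signed sum of at most $r^{sn}$ products of $s$ values of $\Phi$ at basis vectors. In each product, each basis vector in $E_i\setminus E_{i-1}$ occurs exactly $sw_i$ times.
\item A change of adapted basis with determinant $\beta_i$ on $E_i/E_{i-1}$ multiplies $\Theta$ by $\prod_i\beta_i^{sw_i}$.
\end{enumerate}
\end{lem}

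\begin{proof}
Given a basis $e$, the \emph{type} of an $n$-tuple of basis vectors is the point of $\Z^r$ that counts how often each vector occurs. Let $\Pi(e)$ be the convex hull of the types of the tuples at which $\Phi\neq0$. Only finitely many polytopes arise, so we may choose $e$ with $\Pi(e)$ as far as possible from the origin. Its nearest point $\mathbf w$ has nonnegative rational coordinates with sum $n$, and
\begin{equation}\label{half}
\langle\mathbf a,\mathbf w\rangle\ge\|\mathbf w\|^2\qquad\text{for all }\mathbf a\in\Pi(e).
\end{equation}
Let $w_1<\cdots<w_l$ be the distinct coordinates of $\mathbf w$. Let $W_i$ be spanned by the basis vectors with coordinate $w_i$, and put $E_i=W_1\oplus\cdots\oplus W_i$. Let $\Phi_0$ be the part of $\Phi$ supported on the types that give equality in \eqref{half}. Let $\mathcal G$ be the identity component of the kernel of the character $\prod_i\det(g_i)^{aw_i}$ of $\prod_i\mathrm{GL}(W_i)$, where $a$ is a common denominator of the $w_i$.

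Suppose that a one-parameter subgroup of $\mathcal G$ drives $\Phi_0$ to $0$. Diagonalise it in a basis $e'$ made of bases of the $W_i$. Its vector of exponents is orthogonal to $\mathbf w$, and its scalar products with the types of $\Phi_0$ are nonzero and of one sign. Thus $\mathbf w$ is not in the convex hull of these types. Since \eqref{half} still holds for $\Pi(e')$, this polytope is further from the origin than $\Pi(e)$, a contradiction.

Hence a $\mathcal G$-invariant of some degree $s\ge1$ does not vanish at $\Phi_0$. In other words, $\Phi_0^{\otimes s}$ is nonzero on a $\mathcal G$-invariant tensor in $E^{\otimes sn}$. We may take this tensor to be $\bigotimes_i\omega_i^{\otimes a_i}$ with its factors permuted, where $\omega_i$ is the antisymmetrised tensor product of the basis of $W_i$. Invariance under the centre of $\mathcal G$ gives $a_i=sw_i$.

For any adapted basis, form the corresponding tensor, and let $\Theta$ be the value of $\Phi^{\otimes s}$ on it. Then (i) holds. By \eqref{half}, a product of $s$ values of $\Phi$ vanishes if the weights $w_i$ of its arguments add up to less than $s\|\mathbf w\|^2$. If they add up to exactly $s\|\mathbf w\|^2$, then $\Phi$ may be replaced by $\Phi_0$. The second remark shows that $\Theta(e)\ne0$. The first shows that $\Theta$ depends only on the induced bases of the spaces $E_i/E_{i-1}$, which gives (ii).
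\end{proof}

Fix an integer $B\ge2$, and write $L=\log B$ and $\varpi=1-Bz$. All norms of vectors are Euclidean. A subspace $U\subseteq\Q(z)^m$ of dimension $r$ has a Pl\"ucker vector $P_U\in\bigwedge^r\Z[z]^m$ with coprime coordinates, unique up to sign. We set
$$h(U):=\int_0^1\log\|P_U(e^{2\pi i\theta})\|\,d\theta,$$
and we let $\overline U\subseteq\Q^m$ be the subspace with Pl\"ucker vector $P_U(1/B)$. By Jensen's formula, a nonzero $A\in\Z[z]$ satisfies
\begin{equation}\label{jensen}
\int_0^1\log|A(e^{2\pi i\theta})|\,d\theta\ge L\ord_\varpi A .
\end{equation}
In particular, $h(U)\ge0$.

\begin{prop}\label{height}
Let $d\ge1$ and $\lambda=L/(4dm)$. Let $U\subseteq\Q(z)^m$ have a basis $u_1,\ldots,u_r\in\Z[z]^m$ that remains linearly independent at $z=1/B$. Suppose that
\begin{enumerate}[(a)]
\item $h(U)\le L/(2d)$;
\item $h(U')\ge h(U)+\frac\lambda2\dim(U/U')$ for each subspace $U'\subseteq U$ with $u_1(1/B)\in\overline{U'}$.
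\end{enumerate}
Let $\Phi$ be an $n$-linear form on $\Q(z)^m$ that does not vanish identically on $U$. Suppose that its coefficients lie in $\Z[z]$ and have modulus at most $m^{-2n}e^{\lambda n/4}$ on the unit circle, and that for some $\sigma$ we always have
\begin{equation}\label{order}
\ord_\varpi\Phi(u_{i_1},\ldots,u_{i_n})\ge\frac{\#\{j:i_j=1\}}{d}-\sigma.
\end{equation}
Then $n\le16dm\sigma$.
\end{prop}

\begin{proof}
Apply Lemma \ref{git} to $E=U$. Put $P_i=P_{E_i}$, $h_i=h(E_i)$, $c_i=\dim(U/E_i)$ and $w_0=0$. Let $\Theta_0\in\Q(z)\setminus\{0\}$ be the value of $\Theta$ on an adapted basis in which the vectors lying in $E_i$ have exterior product $P_i$, for each $i$.

Let $\mathcal O$ be the localisation of $\Z[z]$ at a prime element. The free module $U\cap\mathcal O^m$ has an adapted basis, and its exterior products are unit multiples of the $P_i$. By Lemma \ref{git}, $\Theta_0\in\mathcal O$. Hence $\Theta_0\in\Z[z]$.

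Now take the prime element to be $\varpi$, and let $j$ be minimal with $u_1(1/B)\in\overline{E_j}$. We can choose the adapted basis to contain a vector $v\in E_j\setminus E_{j-1}$ with $v\equiv u_1\pmod\varpi$. Expand all vectors in the $\mathcal O$-basis $u_1,\ldots,u_r$. Each of the $sw_j$ occurrences of $v$ yields either $u_1$ or a factor $\varpi$. So \eqref{order} gives
$$\ord_\varpi\Theta_0\ge s(w_j/d-\sigma).$$

The rule (ii) is a polynomial identity in the entries of the change of basis. It therefore remains valid after specialising $z$, with finitely many exceptions. For $|z|=1$, we pass to an orthonormal adapted basis. On unit vectors we have $|\Phi|\le m^{-n}e^{\lambda n/4}$, and so
$$\frac1s\log|\Theta_0(z)|\le\frac{\lambda n}4+\sum_iw_i\bigl(\log\|P_i(z)\|-\log\|P_{i-1}(z)\|\bigr).$$
We integrate, use \eqref{jensen}, and sum by parts. Applying (a) for $i\le j$ and (b) for $i>j$, we get
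\begin{align*}
\Bigl(\frac{w_j}d-\sigma\Bigr)L&\le\frac{\lambda n}4+\sum_i(w_i-w_{i-1})\bigl(h(U)-h_{i-1}\bigr)\\
&\le\frac{\lambda n}4+\frac{w_jL}{2d}-\frac\lambda2\sum_{i>j}(w_i-w_{i-1})c_{i-1}.
\end{align*}
Now $w_jL/(2d)\ge\frac\lambda2\sum_{i\le j}(w_i-w_{i-1})c_{i-1}$, and $\sum_i(w_i-w_{i-1})c_{i-1}=n$. It follows that $\lambda n/2\le\lambda n/4+\sigma L$, which is the assertion.
\end{proof}

\section{Removal of small relations}\label{coords}

From here to the end of Section \ref{fatou}, we suppose that Theorem \ref{main} fails. Condition (b) of Proposition \ref{height} can fail for the whole space if the $t_i$ satisfy linear relations with small coefficients. In this section, we pass to a subspace for which it holds.

\begin{notn}\label{notn}
We fix the following data, and we take $B$ to be large in terms of $\xi$ throughout.
\begin{enumerate}
\item The numbers $\xi,d,B,\rho,N,H,t_i,a_n$ are as in Theorem \ref{main}. For $n<N$ we have $a_n=\sum_it_iy_{i,n}$ with integers $|y_{i,n}|\le H$.
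\item We put $L=\log B$, $m=\rho+2$, $\lambda=L/(4dm)$, $D=160dm$, $R=2^{6D}$ and $K=\lceil L^2\rceil$. We let $N_0$ be the largest power of $2$ not exceeding $N$.
\item We put $t=(t_1,\ldots,t_\rho,1,B)$ and $y=(y_1,\ldots,y_m)$, where
$$y_i=\sum_{n<N}y_{i,n}z^n\quad(i\le\rho),\qquad y_{m-1}=\sum_{n\ge N}a_nz^n,\qquad y_m=0.$$
\end{enumerate}
\end{notn}

Thus $t\cdot y(1/B)=\xi$. There are at most $R$ monomials of degree at most $5D$ in $m$ variables. Since $m\le3\rho$, the inequalities of Theorem \ref{main} give
\begin{equation}\label{sizes}
D\le\sqrt L,\qquad m\le R\le L^{10^5D}\le N_0\le H,\qquad 28\log H\le\lambda.
\end{equation}

\begin{lem}\label{subspace}
There exist vectors $u_1,\ldots,u_r\in\Z[z]^m$, of degree at most $1$ and with coefficients of modulus at most $B^3$, that are linearly independent at $z=1/B$ and whose span $U$ satisfies conditions (a) and (b) of Proposition \ref{height}. Moreover, $u_1(1/B)=qt$ for an integer $q$ with $1\le|q|\le B$.
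\end{lem}

\begin{proof}
Let $\Lambda=\{v\in\Z^m:t\cdot v\equiv0\pmod B\}$. We write $\det$ for the covolume of a lattice in its span. Among all subgroups of $\Lambda$, choose $\Lambda_0$ to minimise $\log\det\Lambda_0-\lambda\rk\Lambda_0$. Comparison with the zero subgroup gives
\begin{equation}\label{covol}
\log\det\Lambda_0\le\lambda m=L/(4d).
\end{equation}
By minimality, $\Lambda_0=\Lambda\cap\Q\Lambda_0$. Also $\Lambda_0$ contains the unit vector $e_m\in\Lambda$, since otherwise adjoining $e_m$ would raise the rank without raising the covolume. Hence $\Lambda_0=\Gamma\oplus\Z e_m$, where $\Gamma=\Lambda_0\cap t^\perp$. On the other hand, $e_{m-1}\notin\Q\Lambda_0$. Otherwise $\Lambda_0$ would have index at least $B$ in $\Z^m\cap\Q\Lambda_0$, against \eqref{covol}. Set
$$U:=\{u\in\Q(z)^m: u\cdot v=0\text{ for }v\in\Gamma,\quad u\cdot(e_{m-1}-ze_m)=0\}.$$
This space has dimension $r=m-\rk\Lambda_0$. The distance from $e_m$ to $t^\perp$ is $B/\|t\|\ge1/(mH)$. Thus $\det\Gamma\le mH\det\Lambda_0\le B$, and
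\begin{equation}\label{hU}
h(U)\le\log(2\det\Gamma)\le\log\det\Lambda_0+\lambda/2.
\end{equation}
Together with \eqref{covol}, this gives (a).

The vectors $e_{m-1}$ and $e_m$ are independent modulo $\Q\Gamma$. So $\Gamma$ has a nonzero Pl\"ucker coordinate $q$ indexed by a set $I\subseteq\{1,\ldots,\rho\}$. For each $j\notin I$, Cramer's rule gives a vector $p_j\in\Z^m\cap\Gamma^\perp$ with entries of modulus at most $B$, whose $j$-th entry is $q$ and whose other entries outside $I$ vanish. Take $u_1=qt-\varpi p_{m-1}$, and let $u_2,\ldots,u_r$ be the $p_j$ with $j\le\rho$. These form a basis of $U$ of the required kind.

To prove (b), let $U'\subsetneq U$ have dimension $r'$, with $t\in\overline{U'}$. Write the leading coefficient of the polynomial vector $P_{U'}$ as $cP'$, with $c$ a positive integer and $P'$ a primitive decomposable integer vector. By subharmonicity, $\log\|cP'\|\le h(U')$. Since $\varpi$ divides $t\wedge P_{U'}$, we have $t\wedge cP'\equiv0\pmod B$.

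The integer vectors $v$ orthogonal to the subspace defined by $P'$ form a lattice of rank $m-r'$ and covolume $\|P'\|$. Contracting the last congruence with such a $v$ gives $c\,t\cdot v\equiv0\pmod B$. Hence this lattice meets $\Lambda$ in a subgroup of index at most $c$. By the choice of $\Lambda_0$,
$$h(U')\ge\log\det\Lambda_0+\lambda(r-r'),$$
and (b) follows from \eqref{hU}.
\end{proof}

\begin{notn}\label{notn2}
We add the following to Notation \ref{notn}.
\begin{enumerate}
\item We put $x_i=u_i\cdot y\in\Z[[z]]$ for $1\le i\le r$. These series have coefficients of modulus at most $B^7$, and $x_1(1/B)=q\xi$.
\item We let $V(e,Z)$ be the $\Q$-span of the series $z^jx^\gamma$ with $0\le j<Z$ and $|\gamma|\le e$, where $x^\gamma=x_1^{\gamma_1}\cdots x_r^{\gamma_r}$.
\item We let $\Delta(e,Z,M)$ be the dimension of the image of $V(e,Z)$ modulo $z^M$, and we put $\delta(e,Z,M)=\Delta(e,Z,M)/Z$.
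\end{enumerate}
\end{notn}

For $e\le5D$ and $Z\le M$ we have $1\le\delta(e,Z,M)\le R$. Clearly $\delta$ is nondecreasing in $e$ and in $M$. It is nonincreasing in $Z$, because multiplication by $z$ shows that the differences $\Delta(e,Z+1,M)-\Delta(e,Z,M)$ are nonincreasing.

\section{Upper bounds on dimensions}\label{upper}

In this section, we use the minimal polynomial of $\xi$ to show that raising the degree from $D$ to $5D$ has little effect on $\delta$.

\begin{prop}\label{small}
With Notations \ref{notn} and \ref{notn2}, let $G$ and $M$ be integers with $G\ge10DR$ and $KG\le M\le N_0$. Then
$$\delta(5D,KG,M)\le\frac{10}9\,\delta(D,G,M)+\frac1{100}\,\delta(5D,G,M).$$
\end{prop}

Put $Z=KG$. For $\psi\in\Q^M$ and $F=\sum F_nz^n$, we write
$$\psi(F):=\sum_{n<M}\psi_nF_n,\qquad\phi_\psi(F):=\sum_{j=0}^{Z-1}\psi(z^jF)z^{Z-1-j}.$$
We say that $F$ has a \emph{gap of length $g$} if $\psi(z^jF)=\psi(z^{Z+j}F)=0$ for $0\le j<g$. Since $\phi_\psi(zF)=z\phi_\psi(F)-\psi(F)z^Z+\psi(z^ZF)$, such a series satisfies
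\begin{equation}\label{linear}
\phi_\psi(AF)=A\,\phi_\psi(F)\qquad\text{for }A\in\Q[z],\ \deg A\le g.
\end{equation}
We call $\psi$ \emph{admissible} if its entries lie in $\{-1,0,1\}$, every $y^\beta$ with $|\beta|\le5D$ has a gap of length $5D$, and every $x^\gamma$ with $|\gamma|\le5D$ has a gap of length $G$.

\begin{lem}\label{siegel}
The admissible vectors span a subspace of $\Q^M$ of codimension at most $180DL\,\Delta(5D,G,M)$.
\end{lem}

\begin{proof}
The gap conditions amount to $\nu$ linear equations, where
$$\nu\le10DR+2\Delta(5D,G,M)\le3\Delta(5D,G,M).$$
Their coefficients are integers of modulus at most $(B^7M)^{5D}\le B^{40D}$. On vectors with entries in $\{0,1\}$, these linear forms jointly take at most $B^{41D\nu}<2^{60DL\nu}$ values. By the pigeonhole principle, every set of more than $60DL\nu$ coordinates supports a nonzero admissible vector. The span of the admissible vectors has a complement spanned by coordinate vectors, so its codimension is at most $60DL\nu$.
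\end{proof}

Let $f_0\in\Z[X]$ be $q^d$ times the minimal polynomial of $\xi$ evaluated at $X/q$. It has degree $d$, its coefficients have modulus at most $B^{d+1}$, and $f_0(q\xi)=0$.

\begin{lem}\label{divide}
If $\psi$ is admissible and $dT+|\gamma|\le5D$, then $\varpi^T$ divides $\phi_\psi(f_0(x_1)^Tx^\gamma)$.
\end{lem}

\begin{proof}
Write $f_0(x_1)=\sum c_nz^n$, so that $|c_n|\le(d+1)B^{8d+1}(n+1)^{d-1}$. This series vanishes at $1/B$. Therefore the $n$-th coefficient of the integer series $f_0(x_1)/\varpi$ is $-\sum_{j\ge1}c_{n+j}B^{-j}$. So the first $M$ coefficients of both series have modulus at most $B^{10d}$. It follows that the integer series $F^{(i)}=\varpi^{-i}f_0(x_1)^Tx^\gamma$, for $0\le i\le T$, satisfy
$$|\psi(z^jF^{(i)})|\le M(B^{10d}M)^{5D}<B^G\qquad(j\ge0).$$
The series $F^{(0)}$ has a gap of length $G$. Suppose that $F^{(i-1)}=\varpi F^{(i)}$ has one. Then the integers $g_j=\psi(z^jF^{(i)})$ satisfy $g_j=Bg_{j+1}$ for $0\le j<G$. Thus $B^G$ divides $g_0$, and so $g_0=\cdots=g_G=0$. The same argument applies to $g_Z,\ldots,g_{Z+G}$. By induction, $F^{(T)}$ has a gap of length $G$, and \eqref{linear} gives $\phi_\psi(F^{(0)})=\varpi^T\phi_\psi(F^{(T)})$.
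\end{proof}

\begin{proof}[Proof of Proposition \ref{small}]
Consider the matrix $(\phi_\psi(x^\gamma))$, with rows indexed by the admissible $\psi$ and columns by the $\gamma$ with $|\gamma|\le5D$. Let $\sigma$ be its rank over $\Q(z)$, and let $\sigma_0$ be the rank of the columns with $|\gamma|\le D$.

A rational linear combination of the rows is determined by $\sigma$ suitably chosen entries, each of which has $Z$ coefficients. It in turn determines the restriction of the corresponding functional to $V(5D,Z)$. By Lemma \ref{siegel},
$$\sigma Z\ge\Delta(5D,Z,M)-180DL\,\Delta(5D,G,M).$$
Since $180DL/K\le1/100$, we obtain
\begin{equation}\label{sigma}
\sigma\ge\delta(5D,Z,M)-\tfrac1{100}\,\delta(5D,G,M).
\end{equation}
Next, by \eqref{linear}, a relation $\sum A_\gamma x^\gamma\equiv0\pmod{z^M}$ with $\deg A_\gamma<G$ gives the same relation among the columns. Hence $\sigma_0\le\delta(D,G,M)$. In view of \eqref{sigma}, it remains to prove that $\sigma_0\ge9\sigma/10$.

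Suppose not. Choose $\sigma$ independent rows $\psi_1,\ldots,\psi_\sigma$. Then choose $\sigma$ independent columns whose degrees $n_1,\ldots,n_\sigma$ have the least possible sum $n$. At most $\sigma_0$ of these degrees are at most $D$, and so
\begin{equation}\label{large}
n>D\sigma/10=16dm\sigma.
\end{equation}
Let $\tilde\phi_a$ be the $\Q(z)$-linear form on polynomials of degree at most $5D$ in $\mathbf Y=(Y_1,\ldots,Y_m)$ given by $\tilde\phi_a(\mathbf Y^\beta)=\phi_{\psi_a}(y^\beta)$. As the $u_i$ have degree at most $1$, it follows from \eqref{linear} that $\tilde\phi_a$ sends $\prod_i(u_i\cdot\mathbf Y)^{\gamma_i}$ to $\phi_{\psi_a}(x^\gamma)$. Define a multilinear form in $n$ vectors $v_{j,i}\in\Q(z)^m$ by
$$\Phi:=\det\Biggl(\tilde\phi_a\Bigl(\prod_{i=1}^{n_j}(v_{j,i}\cdot\mathbf Y)\Bigr)\Biggr)_{1\le a,j\le\sigma}.$$
By construction, $\Phi$ does not vanish identically on $U$. The first $M$ coefficients of each $y_i$ have modulus at most $H$, so $|\phi_{\psi_a}(y^\beta)|\le H^{2+2|\beta|}$ on the unit circle. By \eqref{sizes}, the coefficients of $\Phi$ are bounded there by
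$$\sigma!\,H^{2\sigma+2n}\le H^{5n}\le m^{-2n}e^{\lambda n/4}.$$

Finally, a value of $\Phi$ at vectors $u_i$ is a determinant whose columns come from monomials $x^\gamma$ of degrees $n_1,\ldots,n_\sigma$. In each monomial, write $\gamma_1=dT+e$ with $0\le e<d$, and replace $x_1^{\gamma_1}$ by $f_0(x_1)^Tx_1^e$. By the minimality of $n$, terms of lower degree contribute nothing. So the determinant is only multiplied by a nonzero integer. Lemma \ref{divide} now gives \eqref{order}. Proposition \ref{height} then contradicts \eqref{large}.
\end{proof}

\section{Construction of an algebraic equation}\label{alg}

A subspace of a field that grows little under multiplication is controlled by a finite extension of the ground field. This is the linear Kneser theorem of Hou, Leung and Xiang \cite{HLX02}. In this section, we prove a substitute for it modulo a power of $z$. As in \cite{BCZ18}, we use orders of vanishing to pass from subspaces to sets of integers.

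We need Freiman's theorem (see \cite[Chapter 1]{Na96}): a finite set $S\subseteq\Z$ with $|S+S|\le3|S|-4$ lies in an arithmetic progression of at most $|S+S|-|S|+1$ terms. We also need an observation going back to Flanders \cite{Fl62}. If $T$ and $T'$ are linear maps of finite-dimensional $\Q$-vector spaces and $\rk(T+cT')\le\rk T$ for all $c\in\Q$, then $T'$ maps the kernel of $T$ into the image of $T$.

\begin{prop}\label{equation}
With Notations \ref{notn} and \ref{notn2}, let $Y=\lceil L^{300D}\rceil$. There is a nonzero $P\in\Q[z,X]$ of total degree at most $Y$ such that $P(z,x_1)\equiv0\pmod{z^{Y^{200}}}$.
\end{prop}

\begin{proof}
For $0\le i\le100D$, put $Z_i=10DRK^i$, $N_i=2^{-i}N_0$ and $\delta_i=\delta(5D,Z_i,N_i)$. By \eqref{sizes}, we have $2Z_i\le Y$ and $N_i\ge2Y^{200}\ge32RZ_i$. The sequence $\delta_i$ is nonincreasing and lies in $[1,R]$.

Call an index $i<100D$ \emph{good} if $\delta_{i+1}\ge\frac{19}{20}\delta_i$. At most $20\log R\le84D$ indices fail to be good, so at least $6D+1$ are good. For a good index, Proposition \ref{small} with $G=Z_i$ and $M=N_{i+1}$ gives
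\begin{equation}\label{good}
\delta_i\le\tfrac65\,\delta(D,Z_i,N_i/2).
\end{equation}
Let $\mathcal P(i,J)$ be the following statement.
\begin{quote}
There is a nonzero $F\in\Q[[z]]$, of order at most $4RZ_i$ at $0$, such that $Fx_1^j$ lies in $V(2D,Z_i/10)$ modulo $z^{N_i}$ for $0\le j\le J$.
\end{quote}
Then $\mathcal P(0,1)$ holds with $F=1$, and $\mathcal P(i,J)$ implies $\mathcal P(i+1,J)$. We claim that $\mathcal P(i,J)$ implies $\mathcal P(i+1,2J)$ when $i$ is good. To see this, write $Z=Z_i$ and $M=N_i$.

Let $S$ be the set of orders less than $M/2$ of elements of $V(D,Z)$, and let $s=|S|=\Delta(D,Z,M/2)\ge Z$. The elements of $S+S$ are orders less than $M$ of elements of $V(2D,2Z)$. By \eqref{good},
$$|S+S|\le2Z\delta_i\le\tfrac{12}5s\le3s-4.$$
As $0,1\in S$, Freiman's theorem gives $\max S\le2s\le2RZ$. Choose one element of $V(D,Z)$ of each order in $S$. These elements span a space $A$ of dimension $s$, all of whose nonzero elements have order at most $2RZ$.

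Let $W$ be the $\Q$-span of $1,x_1,\ldots,x_1^{2J}$. Then $F^2W\subseteq V(4D,Z/5)$ modulo $z^M$. For $w\in W$, define a linear map on $A\oplus A$ by
$$T_w(a,b):=F^2(aw-b)\bmod z^M.$$
Its image lies in that of $V(5D,6Z/5)$, which has dimension at most $\frac65Z\delta_i\le\frac{36}{25}s<2s$. Choose $w$ with $T_w$ of maximal rank, and take $(a,b)\ne(0,0)$ in its kernel. Since $F^2$ has order at most $M/4$, we have $aw\equiv b\pmod{z^{M/2}}$. In particular $a\neq0$.

Now let $w'\in W$. Applying Flanders' observation to the maps $T_{w+cw'}$, we find $a',b'\in A$ with $aw'\equiv a'w-b'\pmod{z^{M/2}}$. Therefore
$$a^2w'\equiv a'b-ab'\pmod{z^{M/2}},$$
and the right-hand side lies in $V(2D,2Z)$. Thus $\mathcal P(i+1,2J)$ holds with $a^2$ in place of $F$. This proves the claim.

It follows that $\mathcal P(i,2R)$ holds for $i=100D$. For this $i$, consider the $(2R+1)Z_i$ series $Fz^ex_1^j$ with $e<Z_i$ and $j\le2R$. Modulo $z^{N_i}$ they lie in $V(2D,2Z_i)$, which has dimension at most $2RZ_i$. So they are linearly dependent modulo $z^{N_i}$. Dividing a dependence relation by $F$ gives the result.
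\end{proof}

\section{Approximation by rational functions}\label{fatou}

Fatou's theorem says that an algebraic power series with bounded integer coefficients is rational. In this section, we prove a finite form of this fact and complete the proof of Theorem \ref{main}. The argument is the one behind the P\'olya--Carlson theorem, made quantitative.

\begin{lem}\label{rational}
Let $Y$ be a sufficiently large integer, and let $x\in\Z[[z]]$ have coefficients of modulus at most $e^Y$. Suppose that $P(z,x)\equiv0\pmod{z^{Y^{200}}}$ for a nonzero $P\in\Q[z,X]$ of total degree at most $Y$. Then there are $S,T\in\Z[z]$ with $S\ne0$, of degree at most $Y^{37}$ and of modulus at most $e^{Y^{27}}$ on the unit circle, such that $Sx\equiv T\pmod{z^{Y^{100}}}$.
\end{lem}

\begin{proof}
The congruence is a linear system in at most $Y^2$ unknowns, with integer coefficients of modulus at most $e^{2Y^2}$. By Cramer's rule, we may take $P$ to have integer coefficients of modulus at most $e^{3Y^4}$. Passing to a factor, we may instead assume that $P$ is irreducible, that its coefficients have modulus at most $e^{Y^5}$, and that $P(z,x)\equiv0\pmod{z^{Y^{199}}}$. Then $P$ involves $X$, and
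\begin{equation}\label{tiny}
|P(z,x(z))|\le e^{-Y^{98}}\qquad\text{for }|z|\le\varrho:=1-Y^{-100}.
\end{equation}

Let $\varepsilon=Y^{-3}$. The leading coefficient and the discriminant of $P$ with respect to $X$ are nonzero integer polynomials with at most $3Y^2$ zeros in all. Choose $\zeta$ on the unit circle at distance at least $4\varepsilon$ from these zeros. On the disc $|z-\zeta|<3\varepsilon$, both polynomials have modulus at least $\varepsilon^{2Y^2}$. So on this disc the roots of $P(z,\cdot)$ are holomorphic, bounded by $e^{2Y^5}$, and at least $e^{-Y^8}$ apart. The part of the disc where $|z|\le\varrho$ is connected. By \eqref{tiny}, a single root $\alpha(z)$ satisfies
\begin{equation}\label{close}
|x(z)-\alpha(z)|\le e^{-Y^{96}}
\end{equation}
throughout that part.

Let $\mathcal C$ be the circle $|z|=\varrho$ with the arc $|\arg(z/\zeta)|\le\varepsilon$ pushed out to radius $1+\varepsilon^4$ and joined to the rest by two radial segments. Let $n=Y^{12}$, and define a monic polynomial $p$ of degree $n$ by
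$$p(1/z)=z^{-n}(1+\varepsilon^5\Sigma),\qquad\Sigma=\sum_{j=1}^nv^j,\qquad v=(1-\varepsilon^3)z/\zeta.$$
We claim that $|p(1/z)|\le\theta:=1-\varepsilon^5/4$ on $\mathcal C$. On $\mathcal C$ we have $|v|\le1-\varepsilon^3/2$. On the outer arc, this gives $|p(1/z)|\le(1+\varepsilon)/2$. Elsewhere we have $|1-v|\ge\varepsilon/2$, $1-|v|^2\le3\varepsilon^3$ and $|v|^n\le e^{-1/(2\varepsilon)}$. The identity
$$\operatorname{Re}\frac v{1-v}=-\frac12+\frac{1-|v|^2}{2|1-v|^2}$$
then gives $\operatorname{Re}\Sigma\le-1/3$, while $|\Sigma|\le3/\varepsilon$. As $|z|^{-n}\le1+2Y^{-88}$, the claim follows.

Let $J=Y^{25}$. The polynomials $X^ip(X)^j$ with $i<n$ and $j<J$ are monic of degrees $0,\ldots,nJ-1$. By Minkowski's convex body theorem, there is a nonzero polynomial
$$A(X)=\sum_{i<nJ}A_iX^i=\sum_{i<n,\ j<J}c_{ij}X^ip(X)^j,\qquad|c_{ij}|\le2\theta^{(J-1)/2-j},$$
whose coefficients $A_i$ are Gaussian integers. Then $|A(1/z)|\le e^{-Y^9}$ on $\mathcal C$. On the whole circle $|z|=\varrho$ we have $|p(1/z)|\le2$, and so $|A(1/z)|\le e^{Y^{26}}$. In particular, $|A_i|\le e^{Y^{26}}$.

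Write $x=\sum g_jz^j$. For $0\le l\le Y^{100}$, we have
$$\sum_jA_jg_{l+j}=\frac1{2\pi i}\int_{|z|=\varrho}A(1/z)x(z)z^{-l-1}\,dz.$$
Here $|z|^{-l-1}\le3$ and $|x(z)|\le e^{2Y}$. On the arc near $\zeta$, we replace $x$ by $\alpha$ using \eqref{close}, and we then move the path to $\mathcal C$. This shows that the integral has modulus less than $1$. As it is a Gaussian integer, it vanishes.

We take $S$ to be the real or the imaginary part, coefficient by coefficient, of $z^{nJ}A(1/z)$, whichever is nonzero. We take $T$ to be the part of $Sx$ of degree less than $nJ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Suppose that the theorem fails. By Proposition \ref{equation}, we may apply Lemma \ref{rational} to $x_1$, since $B^7\le e^Y$. Dividing $S$ and $T$ by a common factor $\varpi$ preserves the conclusions of that lemma, because $|\varpi|\ge1$ on the unit circle. So with $s=Y^{37}$, we may assume that the integers $a=B^sS(1/B)$ and $a'=B^sT(1/B)$ are not both zero. Evaluating $Sx_1-T$ at $1/B$ gives
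$$|aq\xi-a'|\le B^{2s-Y^{100}},\qquad|aq|\le B^{2s+1}.$$
But $\xi$ is algebraic of degree $d\ge2$, so Liouville's inequality gives $|aq\xi-a'|\ge B^{-3ds}$. For large $B$ this is a contradiction.
\end{proof}

\section{Application to regular sequences}\label{apps}

In this section, we deduce the remaining theorems of the Introduction.

\begin{proof}[Proof of Theorem \ref{rank}]
Let $\xi=\sum f(n)b^{-n}$ and $\rho=r_f(Q)\ge1$. Suppose that $Q$ is large and that
$$\rho^2\le\frac{Q}{8(\kappa+2)C^2\log Q},\qquad C=10^8d.$$
Put $B=b^Q$, $N=\lceil(\log B)^{C\rho}\rceil$ and $H=N^{2\kappa+4}$. Then $H^{C\rho}\le B$. Define
$$\mathbf f_n=(f(Qn+j))_{0\le j<Q},\qquad\tau(\mathbf v)=\sum_{0\le j<Q}v_jb^{Q-j}.$$
With $a_0=0$ and $a_{n+1}=\tau(\mathbf f_n)$, we have $\xi=\sum a_nB^{-n}$.

The vectors $\mathbf f_n$ with $n<N$ have length at most $N^{2\kappa+2}$, and they generate a lattice in $\Z^Q$ of rank at most $\rho$. Take a basis $\mathbf b_1,\mathbf b_2,\ldots$ that is reduced in the sense of \cite{LLL82}. Its vectors have length at most $2^\rho N^{2\kappa+2}$. Its Gram--Schmidt vectors have length at least $2^{-\rho/2}$, and its Gram--Schmidt coefficients have modulus at most $1/2$. So the coordinates of each of these $\mathbf f_n$ have modulus at most $3^\rho N^{2\kappa+2}\le H$. Put $t_i=\tau(\mathbf b_i)$, adding zeros if the rank is less than $\rho$. Then $|t_i|\le HB$, and every $a_n$ with $n<N$ lies in the set described in Theorem \ref{main}.

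Finally, $\sum_{n\ge N}a_nB^{N-n}$ has modulus at most $4\kappa B(QN)^\kappa\le B^2$. We replace the $a_n$ with $n\ge N$ by the integer part and the base $B$ digits of this number. Then $|a_n|\le B^3$ for all $n$, and we have a contradiction to Theorem \ref{main}.
\end{proof}

\begin{lem}\label{count}
Let $u$ be $k$-regular, let $v$ be $\ell$-regular, and let $f(n)=u(n)v(n)$. If a power $K_1$ of $k$ and a power $K_2$ of $\ell$ both divide $Q$, then
$$r_f(Q)\ll_{u,v}\frac Q{K_1}+\frac Q{K_2}.$$
\end{lem}

\begin{proof}
Let $u_1,\ldots,u_s$ and $v_1,\ldots,v_s$ span the spaces that occur in the definition of regularity. For $0\le j<Q$, the sequence $f(Qn+j)$ is a linear combination of the $s^2$ sequences
$$u_i\Bigl(\frac{Qn}{K_1}+\Bigl\lfloor\frac j{K_1}\Bigr\rfloor\Bigr)\,v_{i'}\Bigl(\frac{Qn}{K_2}+\Bigl\lfloor\frac j{K_2}\Bigr\rfloor\Bigr).$$
Both integer parts are nondecreasing in $j$. So the pair that they form takes at most $Q/K_1+Q/K_2$ values.
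\end{proof}

\begin{proof}[Proof of Theorems \ref{auto} and \ref{reg}]
Regular sequences have polynomial growth \cite{AS92}, so Theorem \ref{rank} applies to the sequence $f$ of Theorem \ref{reg}. Let $K_1$ run through the powers of $k$, and let $K_2$ be the power of $\ell$ with $K_1\le K_2<\ell K_1$. Since $k$ and $\ell$ have a common prime factor,
$$\gcd(K_1,K_2)\ge K_1^\eta,\qquad\eta=\frac{\log2}{\log\max(k,\ell)}.$$
So $Q=\operatorname{lcm}(K_1,K_2)$ is at most $\ell K_1^{2-\eta}$. Lemma \ref{count} gives
$$r_f(Q)\ll Q/K_1\ll Q^{1-1/(2-\eta)}.$$
The exponent is less than $1/2$. By Theorem \ref{rank}, the number $\sum f(n)b^{-n}$ is not an algebraic irrational. This proves Theorem \ref{reg}.

An integer-valued function of two automatic sequences $u$ and $v$ is an integer combination of products of the indicator sequences of their level sets. These indicator sequences are automatic, hence regular. So Theorem \ref{auto} follows.
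\end{proof}

We end with the rational base numeration of Akiyama, Frougny and Sakarovitch \cite{AFS08}. Let $p>q\ge1$ be coprime. The base $p/q$ expansion of $n\ge1$ is that of $\lfloor qn/p\rfloor$ followed by the digit $qn\bmod p$, and the expansion of $0$ is empty. A sequence is \emph{$p/q$-automatic} if a finite automaton computes its $n$-th term by reading this expansion (see \cite{RS21}).

\begin{cor}\label{ratbase}
If $p>q^2$, then a real number whose digits in an integer base form a $p/q$-automatic sequence is either rational or transcendental.
\end{cor}

\begin{proof}
Let $f$ be the sequence of digits, and let $s(n)$ be the state reached on reading $n$. For $n\ge1$ and $0\le j<p^e$, the expansion of $p^en+j$ is that of $q^en+j'$ followed by $e$ digits. Here $j'<q^e$ and the $e$ digits depend only on $j$. So $f(p^en+j)$ is a function of $s(q^en+j')$. Hence $r_f(p^e)\ll q^e$, and Theorem \ref{rank} applies.
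\end{proof}

\end{document}
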